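\documentclass[11pt]{amsart}
\usepackage{enumerate,amssymb,mathrsfs,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\W}{\mathscr W}
\newcommand{\CC}{\mathscr C}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\TT}{\mathcal T}
\newcommand{\cost}{\mathsf C}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
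\DeclareMathOperator{\supp}{supp}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[The Hopf-Laplace equation in space]{The Hopf-Laplace equation in space:\\ harmonicity and the Lipschitz threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inner variation of the $p$-harmonic energy leads to a nonlinear system which, for the planar Dirichlet integral, is the Hopf-Laplace equation. In that case homeomorphic solutions are known to be harmonic. We prove that in every dimension, and for every $1<p<\infty$, bi-Lipschitz solutions are smooth $p$-harmonic diffeomorphisms. For $p\ge2$ all Lipschitz quasiregular solutions are $p$-harmonic. In dimensions $n\ge3$ the Lipschitz hypothesis is sharp on the Sobolev scale: for every $q<\infty$ we construct a quasiconformal solution in $\W^{1,q}$, with Lipschitz inverse and identity boundary values, which is neither Lipschitz nor $p$-harmonic in any ball.
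\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\X\subset\R^n$ be a domain, $n\ge2$, and let $1<p<\infty$. The $p$-harmonic energy of a mapping $h\colon\X\to\R^n$ is
\[
\mathcal E_p[h]=\int_\X|Dh|^p,
\]
where $|\cdot|$ is the Hilbert-Schmidt norm. The main cases are the Dirichlet integral, $p=2$, and the conformally invariant integral, $p=n$. The \emph{first variation} $h+\ep\eta$ gives the $p$-harmonic system
\begin{equation}\label{plap}
\Div\big(|Dh|^{p-2}Dh\big)=0 .
\end{equation}
In geometric function theory and nonlinear elasticity the competing mappings must be injective, and this variation is not at one's disposal. What remains is the \emph{inner variation} $h\circ(\mathrm{id}+\ep\xi)$, $\xi\in\CC^\infty_\circ(\X,\R^n)$. Its stationary points in $\W^{1,p}_{\rm loc}$ are the distributional solutions of the energy-momentum equation
\begin{equation}\label{HL}
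\Div\Big[\,|Dh|^{p-2}\Big(Dh^\top Dh-\frac1p|Dh|^2I\Big)\Big]=0 .
\end{equation}
For $n=p=2$ this says that the Hopf product $h_z\overline{h_{\bar z}}$ is holomorphic. Extending the terminology of Cristina, Iwaniec, Kovalev and Onninen~\cite{CIKO}, we call \eqref{HL} the \emph{Hopf-Laplace equation}. For smooth diffeomorphisms \eqref{plap} and \eqref{HL} are equivalent. The basic problem, raised for surfaces by Eells and Lemaire~\cite{EL}, is to decide when a weak solution of \eqref{HL} solves \eqref{plap}.

For $n=p=2$ much is known. Jost~\cite{Jo} found nonharmonic Lipschitz solutions between surfaces. H\'elein~\cite{He} proved harmonicity of quasiconformal solutions, and Iwaniec, Kovalev and Onninen~\cite{IKO1} extended this to all homeomorphisms in $\W^{1,2}$. It is shown in~\cite{CIKO} that solutions which are suitable limits of homeomorphisms are locally Lipschitz, and harmonic in the preimage of the open target. Other energies are treated in \cite{BOP,GuT,HMT,IKO2,MY}. All these results concern two independent variables, and most of them start from a holomorphic quadratic differential. No such differential exists for \eqref{HL} when $n\ge3$ or $p\ne2$. To our knowledge it has not been decided whether a bi-Lipschitz solution in $\R^3$ must be harmonic, nor whether there is any nonharmonic homeomorphic solution.

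Some nondegeneracy is certainly needed.

\begin{example}\label{exfold}
The fold $h(x)=(|x_1|,x_2,\dots,x_n)$ solves \eqref{HL} because $Dh^\top Dh=I$. Its Jacobian $J_h$ changes sign. In \cite[\S3]{CIKO} there is a planar Lipschitz solution, $p=2$, which has $J_h>0$ almost everywhere but collapses a segment and is not $\CC^1$-smooth. Appending the coordinates $x_3,\dots,x_n$ gives such a solution in $\R^n$. For other irregular solutions of energy-momentum equations see \cite{SS,Ti}.
\end{example}

We therefore consider \emph{quasiregular} solutions, that is, $h\in\W^{1,n}_{\rm loc}$ and $|Dh|^n\le KJ_h$ almost everywhere for some constant $K$. A quasiregular homeomorphism is called \emph{quasiconformal}. We prove the following.
\begin{itemize}
\item Harmonicity (Theorem~\ref{thmA}): Lipschitz quasiregular solutions are $p$-harmonic, apart from a reservation at critical points when $p<2$.
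\item Partial harmonicity (Theorem~\ref{thmB}): a Lipschitz solution with $J_h\ge0$ is $p$-harmonic near each point at which $Dh$ has an invertible cluster value of maximal norm.
\item Sharpness (Theorem~\ref{thmC}): for $n\ge3$ quasiconformal solutions in $\W^{1,q}$, $q<\infty$, can be nowhere $p$-harmonic and nowhere Lipschitz.
\end{itemize}

\subsection{Harmonicity}

\begin{theorem}\label{thmA}
Let $n\ge2$, $1<p<\infty$, and let $h\colon\X\to\R^n$ be a locally Lipschitz quasiregular solution of \eqref{HL}. Then $h\in\CC^1(\X)$, and $h$ is $\CC^\infty$-smooth and $p$-harmonic in $\{Dh\ne0\}$. If $p\ge2$, then $h$ is $p$-harmonic in all of $\X$.
\end{theorem}

The distortion $K$ is arbitrary. Since \eqref{HL} is invariant under reflections of the target, we obtain

\begin{corollary}\label{corbilip}
For all $n\ge2$ and $1<p<\infty$, every bi-Lipschitz solution of \eqref{HL} is a $\CC^\infty$-smooth $p$-harmonic diffeomorphism.
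\end{corollary}

This can be read as a regularity theorem for an Euler-Lagrange system. If $f=h^{-1}\colon\Y\to\X$ is bi-Lipschitz and $J_f>0$, then
\begin{equation}\label{inverse}
\mathcal E_p[h]=\int_\Y\frac{|\cof Df|^p}{J_f^{\,p-1}} .
\end{equation}
The integrand is polyconvex, and for $p=n$ it is the inner distortion of $f$. The first variation $f+\ep\,\xi\circ f$ has inverse $h\circ(\mathrm{id}+\ep\xi)^{-1}$, an inner variation of $h$. Hence

\begin{corollary}
Every orientation preserving bi-Lipschitz weak solution $f$ of the Euler-Lagrange system of the integral on the right of \eqref{inverse} is $\CC^\infty$-smooth.
\end{corollary}

Polyconvexity alone does not explain this. Building on work of M\"uller and \v Sver\'ak~\cite{MS}, Sz\'ekelyhidi~\cite{Sz} found strongly polyconvex integrands with Lipschitz weak solutions that are nowhere $\CC^1$. These become bi-Lipschitz if one adds a large multiple of the identity and translates the integrand.

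Theorem~\ref{thmA} follows from a local statement in which distortion does not appear.

\begin{definition}
Let $h$ be locally Lipschitz and $z\in\X$. A matrix $A$ is a \emph{peak value} of $Dh$ at $z$ if $A=\lim Dh(x_j)$ for some Lebesgue points $x_j\to z$ of $Dh$, $x_j\ne z$, and
$|A|=\lim_{\rho\to0}\|Dh\|_{L^\infty(B(z,\rho))}$.
\end{definition}

Peak values exist at every point.

\begin{theorem}\label{thmB}
Let $h$ be a locally Lipschitz solution of \eqref{HL} with $J_h\ge0$ almost everywhere. If $Dh$ has an invertible peak value at $z$, then $h$ is a smooth $p$-harmonic diffeomorphism in a neighborhood of $z$.
\end{theorem}

\subsection{The Lipschitz threshold}
For $n=p=2$, Lipschitz continuity is a consequence of the equation and the sign of the Jacobian \cite{IKO2}. In space it has to be assumed.

\begin{theorem}\label{thmC}
Let $n\ge3$, $1<p<\infty$, $\max\{n,p\}<q<\infty$, and let $\X\subset\R^n$ be a bounded domain. There is a quasiconformal mapping $h\colon\R^n\to\R^n$ such that
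\begin{enumerate}[\rm(i)]
\item $h(x)=x$ outside $\X$, $h\in\W^{1,q}(\X)$, and $h^{-1}$ is Lipschitz;
\item $h$ solves \eqref{HL} in $\X$;
\item there is no ball in $\X$ on which $h$ is Lipschitz or $p$-harmonic.
\end{enumerate}
\end{theorem}

Thus the theorems of \cite{He} and \cite{IKO1}, and both the partial harmonicity and the Lipschitz regularity of \cite{CIKO}, fail in all dimensions $n\ge3$. They fail for the conformally invariant energy as well as for the Dirichlet integral. By Corollary~\ref{corbilip}, one cannot take $q=\infty$.

\medskip

Here is the plan of the proofs. Normalize $|Dh|\le1$. Taking a second divergence in \eqref{HL} and subtracting a null Lagrangian produces a \emph{nonnegative} matrix field with vanishing double divergence (Lemma~\ref{lemS}). Such a field gains integrability. Where $|Dh|$ is close to $1$, this forces the oscillations of $Dh$ to be almost of rank one, and rank-one oscillations are folds, which $J_h\ge0$ excludes (Lemma~\ref{nofold}). The outcome is a regularity criterion near matrices of maximal norm. A doubling inequality (Lemma~\ref{doubling}) then carries regularity across the boundary of the regular set.

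This argument only needs the energy density to have a finite supremum. To prove Theorem~\ref{thmC} we let the defect in the equation escape to ever higher energy on ever smaller sets. The framework is convex integration \cite{MS} with staircase laminates, introduced by Faraco~\cite{Fa}; see also~\cite{AFS}. The new ingredient is the cycle of laminations in \S\ref{seccycle}, which uses the third dimension and keeps the distortion bounded.

\section{Preliminaries}

We write $\langle\cdot,\cdot\rangle$ for the inner product of matrices, and $(a\otimes\nu)y=(\nu\cdot y)a$. The divergence acts on rows. The ball $tB$ is concentric with $B$ and $t$ times as large.

\subsection{The energy-momentum tensor}
Put $W(F)=|F|^p/p$ and
\[
T(F)=F^\top W'(F)-W(F)I=|F|^{p-2}\Big(F^\top F-\frac1p|F|^2I\Big),
\]
so that \eqref{HL} reads $\Div T(Dh)=0$. The function $T$ is $\CC^1$ everywhere and smooth for $F\ne0$, where $W''(F)$ is positive definite. For smooth $u$ with $Du\ne0$,
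\begin{equation}\label{noether}
\Div T(Du)=Du^\top\Div W'(Du).
\end{equation}
Linearizing at $u(x)=Ax$, $A\ne0$, we obtain for smooth $v$, hence for all distributions $v$,
\begin{equation}\label{linearized}
\Div\big(T'(A)[Dv]\big)=A^\top\Div\big(W''(A)[Dv]\big).
\end{equation}
The choice $v=\frac12(x\cdot\nu)^2a$ gives
\begin{equation}\label{symbol}
T'(A)[a\otimes\nu]\,\nu=A^\top\,W''(A)[a\otimes\nu]\,\nu .
\end{equation}

Fix $\delta_0>0$ and let $\M=\{A\colon|A|\le1,\ \det A\ge\delta_0\}$. Until the end of \S\ref{secharm}, constants depend only on $n,p,\delta_0$ unless otherwise indicated. The distance $\sigma(V)$ from $V$ to the matrices of rank at most one is given by
\[
\sigma(V)^2=\min_{|\nu|=1}\big(|V|^2-|V\nu|^2\big).
\]
The sign of the Jacobian enters only through the next lemma.

\begin{lemma}\label{nofold}
If $A\in\M$, $|V|\le2$ and $\det(A+V)\ge0$, then
\[
\big\langle T(A+V)-T(A),\,A^{-1}V\big\rangle\ge c|V|^2-C\sigma(V)^2 .
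\]
\end{lemma}

\begin{proof}
Write $V=tU$ with $|U|=1$, and $F_s=A+stU$. The left side equals $t^2Q$, where
\[
Q=\int_0^1\big\langle T'(F_s)[U],A^{-1}U\big\rangle\dd s .
\]
This is a continuous function on the compact set of admissible triples $(A,t,U)$, including $t=0$. It suffices to show that $Q>0$ when $\sigma(U)=0$, that is, when $U=a\otimes\nu$. In that case $\det F_s$ is affine in $s$, hence positive for $s<1$, and $F_sA^{-1}a=(\det F_s/\det A)\,a$. By \eqref{symbol},
\[
Q=\int_0^1\frac{\det F_s}{\det A}\,\big\langle W''(F_s)[U],U\big\rangle\dd s>0. \qedhere
\]
\end{proof}

\subsection{Elliptic systems}
Let $A\in\M$ and $1<r<\infty$. Suppose that $v$ is Lipschitz, $N$ is bounded, and $\Div(W''(A)[Dv])=\Div N$ in a ball $B$. Then, for $0<s<1/4$,
\begin{equation}\label{CZ}
\Big(\fint_{sB}|Dv-(Dv)_{sB}|^r\Big)^{\frac1r}\le C_r\,s\Big(\fint_B|Dv|^r\Big)^{\frac1r}+C_r\,s^{-n}\Big(\fint_{\frac12B}|N|^r\Big)^{\frac1r},
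\end{equation}
where $(Dv)_{sB}$ is the mean value. Indeed, solve the system in $\R^n$ with datum $N\chi_{\frac12B}$, using the Calder\'on-Zygmund estimate, and apply interior estimates for homogeneous systems to the difference; see \cite{GM}.

By the theorems of Uhlenbeck and Tolksdorf \cite{Uh,To}, $p$-harmonic mappings belong to $\CC^{1,\beta}_{\rm loc}$ for some $\beta(n,p)>0$, with local bounds in terms of their energy. They are smooth where $Dh\ne0$. Differentiating \eqref{plap} in $x_k$, multiplying by $\partial_kh$ and summing, one obtains there Uhlenbeck's inequality
\begin{equation}\label{bochner}
\Div\big(\mathbf a\,\nabla|Dh|^p\big)\ge c\,|Dh|^{p-2}|D^2h|^2,\qquad \mathbf a=I+(p-2)\frac{Dh^\top Dh}{|Dh|^2}.
\end{equation}
The eigenvalues of $\mathbf a$ lie between $1$ and $p-1$.

\begin{lemma}\label{pfacts}
\begin{enumerate}[\rm(a)]
\item If $h$ is $p$-harmonic in a ball and $|Dh|$ attains a positive maximum there, then $h$ is affine.
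\item If $p\ge2$ and $h\in\CC^1(\X)$ is $p$-harmonic in $\{Dh\ne0\}$, then $h$ is $p$-harmonic in $\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{bochner} and the strong maximum principle $|Dh|$ is constant. Then \eqref{bochner} gives $D^2h=0$.

(b) Let $u=|Dh|^p$ and $\zeta\in\CC^\infty_\circ(\X)$. Constants may depend on $h$ and $\zeta$. Testing \eqref{bochner} with $\zeta^2(u-\ep)_+$ gives $\int_{u>\ep}\zeta^2|\nabla u|^2\le C$. Let $\eta_\ep=\min\{(u-\ep)_+/\ep,1\}$ and $E_\ep=\{\ep<u<2\ep\}\cap\supp\zeta$. Testing with $\zeta^2\eta_\ep$ now gives
\[
\frac1\ep\int_{E_\ep}\zeta^2|\nabla u|^2\le C\int_{u>\ep}|\zeta|\,|\nabla\zeta|\,|\nabla u|\le C .
\]
Consequently
\[
\int|\zeta|\,\big|\Div\big(\eta_\ep W'(Dh)\big)\big|\le C\ep^{-\frac1p}\int_{E_\ep}|\zeta|\,|\nabla u|\le C\ep^{\frac12-\frac1p}|E_\ep|^{\frac12}\to0 .
\]
Since $\eta_\ep W'(Dh)\to W'(Dh)$ uniformly, \eqref{plap} follows.
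\end{proof}

\subsection{Nonnegative fields with vanishing double divergence}
The following is the dual form of Alexandrov's maximum principle; compare Fabes and Stroock~\cite{FS} and Serre~\cite{Se}.

\begin{lemma}\label{ABP}
Let $S$ be a bounded field of nonnegative symmetric matrices with $\Div\Div S=0$ in $2B$. Then
\[
\fint_B(\det S)^{\frac1{n-1}}\le C(n)\Big(\fint_{2B}\tr S\Big)^{\frac n{n-1}} .
\]
\end{lemma}

\begin{proof}
Let $B$ be the unit ball, and let $f$ be smooth and positive on $\overline{2B}$. By \cite{CNS} there is a smooth convex $u$ with $\det D^2u=f^n$ and $u=0$ on $\partial(2B)$. Alexandrov's estimate \cite[\S9.1]{GT} and convexity give $|u|+|\nabla u|\le C\|f\|_{L^n}$ in $\frac32B$. Take $0\le\zeta\in\CC^\infty_\circ(\frac32B)$ equal to $1$ on $B$. The arithmetic-geometric mean inequality and the identity $\int\langle S,D^2(\zeta u)\rangle=0$ yield
\[
n\int_B(\det S)^{\frac1n}f\le\int\zeta\,\langle S,D^2u\rangle\le C\|f\|_{L^n}\int_{2B}\tr S .
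\]
The claim follows by duality.
\end{proof}

\section{Estimates near the maximum of the energy density}\label{secest}

Throughout this section $h$ solves \eqref{HL}, and
\begin{equation}\label{standing}
|Dh|\le1,\qquad J_h\ge0\qquad\text{almost everywhere}
\end{equation}
in all the balls that are mentioned. Lipschitz test fields of compact support are then admissible in \eqref{HL}. Given $A\in\M$ we write
\[
v=h-Ax,\qquad V=Dh-A,\qquad\phi=1-|Dh|^2\ge0,\qquad w=|V|^2+\phi .
\]
Note that $|V|\le2$, that $|T(Dh)-T(A)|\le C|V|$, and that
\begin{equation}\label{wlinear}
w=1-|A|^2-2\langle A,V\rangle .
\end{equation}

\begin{lemma}\label{lemS}
There is a symmetric matrix field $S$ with $\Div\Div S=0$ and
\[
|V|^2I-V^\top V+c\,\phi\,I\le S\le C\,w\,I .
\]
In particular, $S\ge\sigma(V)^2I$.
\end{lemma}

\begin{proof}
With $F=Dh$, let $S=|V|^2I-V^\top V+S_0$, where
\[
S_0=F^\top F-|F|^2I-T(F)+\big(1-\tfrac1p\big)I .
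\]
Expanding $F=A+V$ we find
\[
S=A^\top V+V^\top A-2\langle A,V\rangle I-T(F)+\text{const}.
\]
Both $A^\top V+V^\top A$ and $2\langle A,V\rangle I$ have double divergence $2\Delta\Div(A^\top v)$. Hence $\Div\Div S=0$.

Put $t=|F|^2\le1$. The eigenvalues of $F^\top F$ lie in $[0,t]$, so those of $S_0$ lie between
\[
1-t-\tfrac1p\big(1-t^{p/2}\big)\qquad\text{and}\qquad\big(1-\tfrac1p\big)\big(1-t^{p/2}\big).
\]
The number $1-t^{p/2}$ lies between $1-t$ and $\frac p2(1-t)$. Thus $c\phi I\le S_0\le C\phi I$.
\end{proof}

Set $\alpha=1/(n+1)$ and $r=1+\alpha/2$. The next estimate is trivial with $\alpha=0$; the gain in the exponent is what matters.

\begin{lemma}\label{gain}
If $1-|A|^2\le\lambda\le1$ and $\fint_{4B}|V|\le\lambda$, then $\fint_B|V|^2\le C\lambda^{1+\alpha}$.
\end{lemma}

\begin{proof}
Let $B$ be the unit ball. By \eqref{wlinear}, $\fint_{4B}w\le3\lambda$. Lemmas~\ref{ABP} and~\ref{lemS} give
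\[
\int_{2B}\sigma(V)^{\frac{2n}{n-1}}\le C\lambda^{\frac n{n-1}} .
\]
Since $\sigma(V)\le|V|$, H\"older's inequality yields
\[
\int_{2B}\sigma(V)^2\le\Big(\int_{2B}|V|\Big)^{\frac2{n+1}}\Big(\int_{2B}\sigma(V)^{\frac{2n}{n-1}}\Big)^{\frac{n-1}{n+1}}\le C\lambda^{1+\alpha}.
\]
Subtract from $v$ its mean over $4B$. Then $\int_{4B}|v|\le C\lambda$ by Poincar\'e's inequality. As $v$ is $2$-Lipschitz, it follows that $|v|\le C\lambda^\alpha$, and so $\int_{4B}|v|^2\le C\lambda^{1+\alpha}$.

Now test the equation $\Div(T(Dh)-T(A))=0$ with $\zeta^2A^{-1}v$, where $\zeta$ is a cut-off function between $B$ and $2B$. By Lemma~\ref{nofold} and Young's inequality,
\[
\int_B|V|^2\le C\int_{2B}\big(|v|^2+\sigma(V)^2\big)\le C\lambda^{1+\alpha}. \qedhere
\]
\end{proof}

A stopping time argument turns this into an estimate whose right side is proportional to the oscillation of $Dh$, however small that is compared with $\lambda$.

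\begin{lemma}\label{small}
If $1-|A|^2\le\lambda\le1$ and $\fint_{2B}|V|<40^{-n}\lambda$, then
\[
\int_B|V|^{2r}\le C\lambda^{\alpha/2}\int_{2B}|V|^r .
\]
\end{lemma}

\begin{proof}
Let $B$ be the unit ball and let $E$ be the set of Lebesgue points $x\in B$ of $V$ with $|V(x)|>\lambda$. For $x\in E$ the mean of $|V|$ over $B(x,\rho)$ exceeds $\lambda$ for small $\rho$, and is less than $\lambda$ for $1/20\le\rho\le1$. Let $\rho_x<1/20$ be the largest radius in $(0,1]$ at which it equals $\lambda$. Select disjoint balls $B_j=B(x_j,\rho_{x_j})$ such that the balls $5B_j$ cover $E$. We have $20B_j\subset2B$ and $\fint_{20B_j}|V|\le\lambda$. By Lemma~\ref{gain} and Jensen's inequality,
\[
\int_E|V|^{2r}\le C\sum_j\int_{5B_j}|V|^2\le C\lambda^{1+\alpha}\sum_j|B_j|\le C\lambda^{1+\alpha-r}\int_{2B}|V|^r .
\]
Almost everywhere in $B\setminus E$ we have $|V|^{2r}\le\lambda^r|V|^r$.
\end{proof}

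\begin{lemma}[Doubling]\label{doubling}
There is $\delta=\delta(n,p,\delta_0)\in(0,1/4)$ such that, whenever \eqref{HL} and \eqref{standing} hold in $2B$,
\[
\int_{(1+\delta)B}w\le C\int_Bw .
\]
\end{lemma}

\begin{proof}
Let $B$ be the unit ball and $R=1+2\delta$. In this proof only constants denoted by $C_\delta$ depend on $\delta$. Put
\[
m=\int_Bw,\qquad\nu=\frac x{|x|},\qquad\tau=|V|^2-|V\nu|^2,\qquad d=R-|x|,
\]
and $\mathbb A_\varrho=\{1<|x|<\varrho\}$. Thus $\tau$ is the squared norm of the derivative of $v$ along spheres, and $\tau\ge\sigma(V)^2$.

Let $\psi=d_+^3$ for $|x|\ge1$, extended into $B$ with bounded $\CC^2$-norm. In $\mathbb A_R$,
\[
D^2\psi=6d\,\nu\otimes\nu-\frac{3d^2}{|x|}(I-\nu\otimes\nu).
\]
Since $\int\langle S,D^2\psi\rangle=0$, Lemma~\ref{lemS} gives
\begin{equation}\label{tangential}
\int_{\mathbb A_R}d\,(\tau+\phi)\le C\int_{\mathbb A_R}d^2w+Cm .
\end{equation}

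Next we estimate the full derivative by $\tau$. For $1<\varrho<R$ let $\tilde v(x)=v(\varrho\nu)$ and $\mu(\varrho)=\int_{|x|=\varrho}\tau$. For almost every $\varrho$,
\[
\int_{\mathbb A_\varrho}|D\tilde v|^2\le C\delta\mu(\varrho),\qquad
\int_{B\setminus\frac12B}\big(|D\tilde v|^2+|v-\tilde v|^2\big)\le C\mu(\varrho)+C\int_{\varrho B}|V|^2 .
\]
Let $\chi$ be a smooth function equal to $0$ in $\frac12B$ and to $1$ outside $B$. The field $\chi A^{-1}(v-\tilde v)$ is Lipschitz in $\varrho B$ and vanishes on its boundary. Test $\Div(T(Dh)-T(A))=0$ with it, and apply Lemma~\ref{nofold} in $\mathbb A_\varrho$:
\[
c\int_{\mathbb A_\varrho}|V|^2\le C\int_{\mathbb A_\varrho}\big(\tau+|V||D\tilde v|\big)+Cm^{\frac12}\Big(\mu(\varrho)+\int_{\varrho B}|V|^2\Big)^{\frac12}.
\]
By Young's inequality,
\[
\int_{\mathbb A_\varrho}|V|^2\le C\int_{\mathbb A_\varrho}\tau+C\delta\mu(\varrho)+C_\delta m .
\]
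Multiply by $2(R-\varrho)$ and integrate over $1<\varrho<R$. Using $d\le2\delta$ and then \eqref{tangential}, we arrive at
\[
\int_{\mathbb A_R}d^2w\le C\delta\int_{\mathbb A_R}d\,(\tau+\phi)+C_\delta m\le C\delta\int_{\mathbb A_R}d^2w+C_\delta m .
\]
Fix $\delta$ with $C\delta\le1/2$. Since $d\ge\delta$ in $\mathbb A_{1+\delta}$, the lemma follows.
\end{proof}

\section{Harmonicity, proof of Theorems~\ref{thmA} and~\ref{thmB}}\label{secharm}

\begin{proposition}\label{epsreg}
There is $\ep_0=\ep_0(n,p,\delta_0)>0$ with the following property. Suppose that $h$ satisfies \eqref{HL} and \eqref{standing} in a ball $B_0$, and that
\[
\fint_{B_0}|Dh-A_0|^2\le\ep_0,\qquad|A_0|=1,\qquad\det A_0\ge2\delta_0 .
\]
Then $h$ is $p$-harmonic in $\frac12B_0$.
\end{proposition}

\begin{proof}
Let $B_0$ be the unit ball. For $B\subset B_0$ put $A_B=\fint_BDh$ and $e(B)=(\fint_B|Dh-A_B|^r)^{1/r}$. Let $\lambda\in(0,1)$ be so small that $|A-A_0|\le\lambda$ implies $\det A\ge\delta_0$. Suppose that
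\begin{equation}\label{good}
|A_B-A_0|\le\lambda/2,\qquad e(B)<40^{-n}\lambda .
\end{equation}
Then $A=A_B\in\M$ and $1-|A|^2\le\lambda$. The Taylor remainder
\begin{equation}\label{remainder}
N=T(Dh)-T(A)-T'(A)[V]
\end{equation}
satisfies $|N|\le C|V|^2$. By \eqref{HL} and \eqref{linearized},
\[
\Div\big(W''(A)[Dv]\big)=-\Div\big(A^{-\top}N\big).
\]
Therefore \eqref{CZ} and Lemma~\ref{small} give
\[
e(sB)\le C\big(s+s^{-n}\lambda^{\frac{\alpha}{2r}}\big)\,e(B).
\]
Fix $s$, and then $\lambda$, so that the right side is at most $s^{3/4}e(B)$. We also have $|A_{sB}-A_B|\le s^{-n}e(B)$. If $\ep_0$ is small, induction shows that \eqref{good} holds for all balls $B(x,s^j/2)$ with $x\in\frac12B_0$, and that $e(B(x,s^j/2))\le Cs^{3j/4}\sqrt{\ep_0}$. By Campanato's characterization of H\"older continuity, $Dh\in\CC^{3/4}(\frac12B_0)$. Moreover $|Dh-A_0|\le\lambda/2$ there.

We finish with a commutator estimate of the kind used in \cite{CET}. Let the subscript $\ep$ denote mollification. Fix $x\in\frac12B_0$ and take $A=Dh_\ep(x)$ in \eqref{remainder}, so that $|N|\le C\ep^{3/2}$ in $B(x,\ep)$ for small $\ep$. At the point $x$,
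\[
\Div T(Dh_\ep)=\Div\big(T'(A)[Dh_\ep]\big)=-\Div N_\ep=O(\ep^{1/2}).
\]
By \eqref{noether}, $\Div W'(Dh_\ep)\to0$ locally uniformly in $\frac12B_0$. This proves \eqref{plap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $Z\subset\X$ be the complement of the largest open set in which $h$ is $p$-harmonic. It suffices to show that $z\notin Z$, for then $Dh$ is continuous near $z$ and $Dh(z)$ is the given invertible matrix.

Suppose $z\in Z$. Let $x_j\to z$ be Lebesgue points along which $Dh$ tends to the invertible peak value. Let $L_j$ be the essential supremum of $|Dh|$ in $B(z,10|x_j-z|)$. Then
\[
Dh(x_j)/L_j\to A,\qquad|A|=1,\qquad\det A=:2\delta_0>0 .
\]
For large $j$, Proposition~\ref{epsreg} applies to $h/L_j$ in sufficiently small balls about $x_j$. Hence $0<\rho_j:=\dist(x_j,Z)\le|x_j-z|$. Let $B$ be the unit ball and
\[
h_j(y)=\frac{h(x_j+\rho_jy)-h(x_j)}{L_j\rho_j},\qquad y\in9B .
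\]
These mappings satisfy \eqref{HL} and \eqref{standing} in $9B$. They are $p$-harmonic in $B$, but not in $2B$.

A subsequence converges in $\CC^1_{\rm loc}(B)$ to a $p$-harmonic mapping $H$ with $|DH|\le1$ and $DH(0)=A$. By Lemma~\ref{pfacts}(a), $DH\equiv A$. Hence the bounded functions $w_j=|Dh_j-A|^2+1-|Dh_j|^2$ tend to $0$ in $L^1(B)$. A fixed number of applications of Lemma~\ref{doubling} shows that they tend to $0$ in $L^1(4B)$. By Proposition~\ref{epsreg}, $h_j$ is $p$-harmonic in $2B$ for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Every peak value satisfies $|A|^n\le K\det A$, so it is invertible or zero. In the first case Theorem~\ref{thmB} applies. In the second, $\|Dh\|_{L^\infty(B(z,\rho))}\to0$, so $h$ is differentiable at $z$, $Dh(z)=0$, and $Dh$ is continuous at $z$. Thus $h\in\CC^1(\X)$, and $h$ is smooth and $p$-harmonic where $Dh\ne0$. The last assertion is Lemma~\ref{pfacts}(b).
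\end{proof}

\section{A cycle of laminations}\label{seccycle}

From now on $n\ge3$, and $p,q$ are as in Theorem~\ref{thmC}. Put
\[
\Gamma(F)=|F|^{p-2}F^\top F,\qquad\TT(G)=G-\tfrac1p(\tr G)I,
\]
so that $T=\TT\circ\Gamma$. We separate \eqref{HL} into the linear equation $\Div\TT(G)=0$ and the pointwise condition $G=\Gamma(Dh)$.

\subsection{States and trees}
A \emph{state} is a pair $P=(F,G)$ of $n\times n$ matrices with $G$ symmetric. Its \emph{level} is $\tr G$. It is \emph{exact} if $G=\Gamma(F)$. A \emph{wave} with unit normal $\nu$ is a state of the form
\[
(a\otimes\nu,H),\qquad a\in\R^n,\qquad\TT(H)\nu=0 .
\]
To \emph{split} $P$ is to write $P=\vartheta P_1+(1-\vartheta)P_2$, where $0<\vartheta<1$ and $P_1-P_2$ is a wave. We call $P_1,P_2$ \emph{siblings} and $[P_1,P_2]$ a \emph{segment}. Finitely many successive splittings form a \emph{tree} with root $P$. Its leaves carry weights with sum $1$ and barycenter $P$. All these notions are invariant under the scaling $(F,G)\mapsto(tF,t^pG)$, $t>0$.

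The basic tree imitates a fold. It separates from a state with small $F$ two exact states close to $\pm b\,a\otimes\nu$, both with positive determinant. Its \emph{data} are:
\begin{itemize}
\item a positive definite $G$ with $\tr G=1$, and a unit eigenvector $\nu$ of $G$ with eigenvalue $\gamma>1/p$; we define $b\in(0,1)$ by $(p-1)b^p=p\gamma-1$;
\item a number $\theta\in(0,1)$ such that $M=(\gamma-\theta b^p)I-G$ is invertible on $\nu^\perp$;
\item a matrix $\Phi$ with $\det\Phi>0$, and a unit vector $a\in\Phi(\nu^\perp)$;
\item a matrix $\Psi$ such that
\end{itemize}
\begin{gather}
\Psi=\Phi+\theta b^p(a\otimes a)\,\Phi M^{-1}\quad\text{on }\nu^\perp,\label{Psi}\\
0<(1-\theta)\det\Psi\le\tfrac23\det\Phi .\label{Psidet}
\end{gather}
The vector $\Psi\nu$ is restricted only by \eqref{Psidet}. Put
\[
G'=\frac{G-\theta b^p\,\nu\otimes\nu}{1-\theta}.
\]

\begin{lemma}\label{fold}
For small $\ep>0$ the state $(\ep\Phi,G)$ is the root of a tree with four leaves. Two of them are exact states $(X,\Gamma(X))$ with $|X|\le2$ and $\det X\ge\frac14\ep^n\det\Phi$. The other two are their siblings. These have total weight $1-\theta+O(\ep)$ and are of the form
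\[
\big(\ep\Psi+O(\ep^2),\;G'+O(\ep)\big).
\]
The smallness of $\ep$ and the error terms are uniform on compact sets of data.
\end{lemma}

\begin{proof}
First split $(\ep\Phi,G)$ into $(\ep\Phi\pm\theta b\,a\otimes\nu,\,G)$ with equal weights. Since $a$ may be replaced by $-a$, it suffices to treat $Y=\ep\Phi+\theta b\,a\otimes\nu$. We have $\det Y=\ep^n\det\Phi$, because $\Phi^{-1}a\perp\nu$.

For a unit vector $\omega$ near $\nu$ and $\vartheta$ near $\theta$ define
\[
F=Y(I-\omega\otimes\omega)+\ep\,\Psi\nu\otimes\omega,\qquad X=F+\frac{Y-F}{\vartheta},\qquad H=\frac{G-\vartheta\,\Gamma(X)}{1-\vartheta}.
\]
Then $(Y,G)=\vartheta\,(X,\Gamma(X))+(1-\vartheta)(F,H)$, and $X=F$ on $\omega^\perp$. This is a splitting with normal $\omega$ provided that
\begin{equation}\label{jump}
\big(T(X)-\TT(G)\big)\,\omega=0 .
\end{equation}
At $(\ep,\omega,\vartheta)=(0,\nu,\theta)$ we have $F=0$ and $X=b\,a\otimes\nu$, and \eqref{jump} holds by the definition of $b$.

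Let $\Pi=I-\nu\otimes\nu$ and $y=\Pi\omega$. To first order in $(\ep,y,\vartheta-\theta)$,
\begin{equation}\label{Ffirst}
F=\ep\,\Phi\Pi+\ep\,\Psi\nu\otimes\nu-\theta b\,a\otimes y .
\end{equation}
The component of the left side of \eqref{jump} orthogonal to $\omega$ is
$(I-\omega\otimes\omega)\big(|X|^{p-2}F^\top X\omega-G\omega\big)$. To first order it equals
\[
b^{p-1}\big(\ep\,\Pi\Phi^\top a-\theta b\,y\big)-(G-\gamma I)y=\ep\,b^{p-1}\Pi\Phi^\top a+My .
\]
For $\ep=0$ and $y=0$ the component along $\omega$ is $(1-\frac1p)\,b^p\big((\theta/\vartheta)^p-1\big)$, whose $\vartheta$-derivative is not zero. So the derivative of \eqref{jump} in $(y,\vartheta)$ is block triangular and invertible. The implicit function theorem, with the data as parameters, gives a solution with
\[
\vartheta=\theta+O(\ep),\qquad y=-\ep\,b^{p-1}M^{-1}\Pi\Phi^\top a+O(\ep^2).
\]
By \eqref{Ffirst} and \eqref{Psi}, $F=\ep\Psi+O(\ep^2)$. Clearly $H=G'+O(\ep)$ and $|X|\le2$. Finally, the determinant is affine on rank-one lines, so by \eqref{Psidet}
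\[
\vartheta\det X=\det Y-(1-\vartheta)\det F\ge\ep^n\big(\tfrac13\det\Phi-O(\ep)\big). \qedhere
\]
\end{proof}

\subsection{The cycle}
For a unit vector $\nu$ let
\[
G_\nu=\frac1p\,\nu\otimes\nu+\frac{p-1}{p(n-1)}\,(I-\nu\otimes\nu).
\]
This matrix has trace $1$; denote its least eigenvalue by $4\rho$. Given $\kappa,\ep\in(0,1)$, let $\OO$ be the open set of states $(\ep E^{1/p}\Phi,\,EG)$ such that $E>1$, $\tr G=1$, and
\begin{equation}\label{class}
|\Phi|<1,\qquad\tfrac12\kappa^{2n}<\det\Phi<\kappa^{2n},\qquad G>2\rho I,\qquad\lambda_{\max}(G)>\tfrac1p .
\end{equation}
For small $\kappa$ it contains a state whose first component is a positive multiple of $I$. Given $\Lambda$, let $\K$ be the set of exact states $(F,\Gamma(F))$ with
\begin{equation}\label{distortion}
1+|F|^n<\Lambda\det F .
\end{equation}
The sets $\OO$ and $\K$ are disjoint. A tree is \emph{admissible} if its leaves lie in $\OO\cup\K$ and each leaf in $\K$ has a sibling which is not a leaf in $\K$. A single state of $\OO$ counts as an admissible tree. Every admissible tree has a leaf in $\OO$.

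\begin{proposition}\label{cycle}
One can choose $\kappa$ arbitrarily small, and then $\ep$ and $\Lambda$, so that every state in $\OO$, of level $E$, is the root of an admissible tree with the following properties. The leaves in $\K$ satisfy $|F|\le4E^{1/p}$. The weights $w_i$ and levels $E_i$ of the leaves in $\OO$ satisfy
\[
E_i\ge2E,\qquad\sum_iw_iE_i^{q/p}\le\tfrac12E^{q/p}.
\]
\end{proposition}

\begin{proof}
By scaling it suffices to treat $(\ep\Phi,G)$ with $\tr G=1$ and \eqref{class}. We want to apply Lemma~\ref{fold} with $\theta=1-\kappa$, so that most of the weight becomes exact. Formula \eqref{Psi} then stretches one direction in $\nu^\perp$ by a factor of order $1/\kappa$. Steps 1--3 prepare for this by making $\Phi$ of size $O(\kappa)$ on a two-dimensional subspace.

The constants $c,C$ below depend only on $n$ and $p$. The parameters are fixed in the order $N$ (Step~5), $\kappa$, $\theta$ (Step~3), $\ep$, $\Lambda$. After each step we continue from every leaf that is not exact, and denote it again by $(\ep\Phi,G)$. Let $e_1,\dots,e_n$ be an orthonormal eigenbasis of the initial $G$, with eigenvalues $g_1\ge\dots\ge g_n$.

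\medskip
{\bf Step 1.} {\it We reach states with $G$ and $\det\Phi$ unchanged, $|\Phi|\le C$, and a vector $k$ such that $k\cdot e_3=1$, $|k|\le C$ and $|\Phi k|\le C\kappa^2$.}

By \eqref{class} there is a unit vector $k_0$ with $|\Phi k_0|\le\kappa^2$. If $|k_0\cdot e_3|\ge\frac12$, take a multiple of $k_0$. Otherwise let $m=e_3-(k_0\cdot e_3)k_0$ and split into $(\ep\Phi(I\pm m\otimes k_0),G)$. The determinant is unchanged since $m\perp k_0$. The vectors $k_0\mp m$ are sent to $k_0$ by $I\pm m\otimes k_0$, and $|(k_0\mp m)\cdot e_3|\ge\frac34-\frac12$. Take multiples of them.

\medskip
{\bf Step 2.} {\it We reach states with $\det\Phi$ unchanged, $|\Phi|\le C$, $\tr G=1$ and $G\ge\rho I$. The largest eigenvalue $\gamma$ of $G$ exceeds $1/p$ and all other eigenvalues by at least $\rho^2/2$. It has a unit eigenvector $\nu\perp e_3$, and there is $k$ as in Step~1 with $k\cdot\nu=\kappa$.}

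Let $G^\pm=G\pm\rho\,(e_1\otimes e_2+e_2\otimes e_1)$. Their largest eigenvalue is
\[
\gamma=\tfrac12(g_1+g_2)+\sqrt{\tfrac14(g_1-g_2)^2+\rho^2}\in\big[\,g_1+\tfrac12\rho^2,\;g_1+\rho\,\big],
\]
and the others do not exceed $g_1$. The eigenvectors are $\nu^\pm=e_1\cos\varphi\pm e_2\sin\varphi$, where $\tan\varphi=(\gamma-g_1)/\rho\in[\rho/2,1]$. Hence the two equations
\[
(k-m)\cdot\nu^+=\kappa,\qquad(k+m)\cdot\nu^-=\kappa
\]
have a solution $m$ in the span of $e_1,e_2$, with $|m|\le C$. Split into
\[
\big(\ep\Phi(I\pm m\otimes e_3),\;G^\pm\big).
\]
The difference is a wave with normal $e_3$, because $G^+-G^-$ is traceless and annihilates $e_3$. Since $(I\pm m\otimes e_3)(k\mp m)=k$, the vectors $k\mp m$ have the required properties.

\medskip
{\bf Step 3.} {\it Apart from exact leaves, we reach states with level in $[\frac12,2]$ such that}
\begin{equation}\label{step3}
|\Phi|\le C,\qquad\det\Phi\ge c\,\kappa^{2n},\qquad G\ge cI,
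\end{equation}
{\it and $|\Phi u|\le C\kappa|u|$ for all $u$ in some two-dimensional subspace.}

The vector $k'=k-\kappa\nu$ is orthogonal to $\nu$, $|k'|\ge k'\cdot e_3=1$, and $|\Phi k'|\le C\kappa$. Take any unit vector $a\in\Phi(\nu^\perp)$ and $\theta\le\rho^2/4$, so that $M\ge\frac14\rho^2I$ on $\nu^\perp$. Define $\Psi$ by \eqref{Psi} and
\[
\Psi\nu=\frac{\Phi k}{2\kappa}=\frac12\Phi\nu+\frac{\Phi k'}{2\kappa}.
\]
Then $|\Psi\nu|\le C\kappa$. As $\theta\to0$ we have, uniformly, $G'\to G$, $\Psi\to\Phi$ on $\nu^\perp$, and $\det\Psi\to\frac12\det\Phi$. Fix $\theta=\theta(n,p,\kappa)$ so small that
\[
\tfrac13\le\frac{\det\Psi}{\det\Phi}\le\tfrac23,\qquad|\Psi k'|\le C\kappa,\qquad G'\ge\tfrac\rho2I,\qquad|\tr G'-1|\le\tfrac14 .
\]
The data range over a compact set. For small $\ep$, Lemma~\ref{fold} gives the claim, with the subspace spanned by $\nu$ and $k'$.

Rescale each of the resulting states to level $1$, absorbing the factor in $\Phi$. This changes only the constants. We undo the rescaling at the end.

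\medskip
{\bf Step 4.} {\it If $N\kappa$ is small, we reach states with $\Phi$ unchanged and}
\begin{equation}\label{uniaxial}
G=(1-N\kappa)\,\nu\otimes\nu+N\kappa\,G_\nu\qquad\text{\it for some unit vector }\nu .
\end{equation}

Let $\eta=N\kappa\frac{p-1}{p(n-1)}$, which we may assume is less than the constant $c$ in \eqref{step3}. Now let $e_i$ denote an orthonormal eigenbasis of the current $G$. Since $n\ge3$, each $(0,\,e_i\otimes e_i-e_j\otimes e_j)$ is a wave. If two diagonal entries of $G$ exceed $\eta$, move along the corresponding wave, in both directions, until one of them equals $\eta$. After at most $n-1$ rounds all entries but one equal $\eta$, which is \eqref{uniaxial}.

\medskip
{\bf Step 5.} {\it Return to $\OO$.}

Apply Lemma~\ref{fold} to \eqref{uniaxial} with $\theta=1-\kappa$ and $N\kappa\le\frac12$. Here
\[
b^p=1-N\kappa,\qquad G'=b^p\,\nu\otimes\nu+NG_\nu,\qquad E':=\tr G'=b^p+N,
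\]
and on $\nu^\perp$
\[
M=\kappa\beta I,\qquad\beta=b^p+\frac{N(n-p)}{p(n-1)} .
\]
For large $N$ we have $\frac12\le|\beta|\le N+1$, whatever the sign of $n-p$. Thus \eqref{Psi} reads
\[
\Psi=(I+\ell\,a\otimes a)\Phi\quad\text{on }\nu^\perp,\qquad\ell=\frac{\theta b^p}{\kappa\beta},\qquad\frac{c}{N\kappa}\le|\ell|\le\frac2\kappa .
\]
Let $u$ minimize $|\Phi u|$ among unit vectors in $\nu^\perp$. The subspace of Step~3 meets $\nu^\perp$ nontrivially, so $|\Phi u|\le C\kappa$. Choose $a=\Phi u/|\Phi u|$. By minimality, $a\cdot\Phi y=|\Phi u|\,(u\cdot y)$ for $y\perp\nu$. Therefore
\[
|\Psi y|\le C|y|\qquad\text{for }y\perp\nu,
\]
with $C$ independent of $N$ and $\kappa$. Put $\Psi\nu=s\,\Phi\nu$, so that $\det\Psi=s(1+\ell)\det\Phi$, and determine $s\in\R$ by
\[
\det\Psi=\tfrac34\,\kappa^{2n}(E')^{n/p}.
\]
If $\kappa$ is small in terms of $N$, then \eqref{step3} shows that $|s|\le1$ and that \eqref{Psidet} holds. In particular $|\Psi|\le C$. Fix $N\ge5$ so large that $CN^{-1/p}\le\frac12$. We also have $G'/E'\ge3\rho I$ and
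\[
\frac{\nu\cdot G'\nu}{E'}=\frac1p+\frac{(p-1)b^p}{pE'}>\frac1p .
\]
So the pair $\big((E')^{-1/p}\Psi,\;G'/E'\big)$ satisfies \eqref{class}, with a margin independent of $\ep$ and of the initial state. The data again range over a compact set. For small $\ep$ the two leaves of Lemma~\ref{fold} that are not exact lie in $\OO$, have level in $[N,N+2]$, and carry at most the fraction $2\kappa$ of the weight.

Undo the rescaling of Step~3. The leaves in $\OO$ then have $2<N/2\le E_i\le2N+4$ and $\sum w_i\le2\kappa$. Hence $\sum w_iE_i^{q/p}\le\frac12$ for small $\kappa$. The exact leaves satisfy $|F|\le4$ and $\det F\ge c\,\ep^n\kappa^{2n}$, so they lie in $\K$ if $\Lambda$ is large. Scaling with $t\ge1$ preserves both $\OO$ and $\K$, and the proof is complete.
\end{proof}

\section{Nonharmonic quasiconformal solutions, proof of Theorem~\ref{thmC}}

Fix the parameters of Proposition~\ref{cycle}. Assign the cost $|F|^q$ to a leaf in $\K$, and the cost $2\cdot4^qE^{q/p}$ to a leaf in $\OO$ of level $E$. The \emph{cost} of an admissible tree is the weighted sum of the costs of its leaves. Attaching the tree of Proposition~\ref{cycle} to a leaf in $\OO$ does not increase the cost.

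Let $\U$ be the set of roots of admissible trees. For $P=(F,G)\in\U$, let $\cost(P)$ be the infimum of the costs of admissible trees with root $P$, and let
\[
\mathsf d(P)=|G-\Gamma(F)|.
\]

\begin{lemma}\label{lemU}
\begin{enumerate}[\rm(a)]
\item $\U$ is open and $\cost$ is upper semicontinuous on $\U$.
\item Every $P=(F,G)\in\U$ satisfies \eqref{distortion} and $|F|^q\le\cost(P)$.
\item For $P\in\U$ and $\delta>0$ there is a tree with root $P$ whose closed segments lie in $\U$, and whose leaves $P_i=(F_i,G_i)$ and weights $w_i$ satisfy
\[
\sum w_i\,\cost(P_i)<\cost(P)+\delta,\qquad\sum w_i\,\mathsf d(P_i)<\delta,\qquad\max|F_i|>1/\delta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to show that an admissible tree can be moved continuously with its root, keeping the weights. Consider one splitting $P=\vartheta P_1+(1-\vartheta)P_2$, with normal $\nu$, and a state $\tilde P=(\tilde F,\tilde G)$ near $P$. If neither sibling is a leaf in $\K$, translate both by $\tilde P-P$. If $P_1=(X,\Gamma(X))$ is a leaf in $\K$, solve
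\[
T(\tilde X)\nu=\TT(\tilde G)\nu,\qquad\tilde X=\tilde F+a\otimes\nu,
\]
for $\tilde X$ near $X$. The derivative with respect to $a$ is invertible by \eqref{symbol}, since $X$ is invertible and $W''(X)>0$. So the implicit function theorem applies. Put $\tilde P_1=(\tilde X,\Gamma(\tilde X))\in\K$ and $\tilde P_2=(\tilde P-\vartheta\tilde P_1)/(1-\vartheta)$. Proceed in this way from the root to the leaves, and recall that $\OO$ is open.

(b) The functions $1+|F|^n-\Lambda\det F$ and $|F|^q$ are convex along waves, so it is enough to look at leaves. For leaves in $\K$ there is nothing to prove. For leaves in $\OO$ use \eqref{class}; we may and do assume that $\Lambda>4\ep^{-n}\kappa^{-2n}$.

(c) Take an admissible tree with root $P$ and cost less than $\cost(P)+\delta$. Attach the tree of Proposition~\ref{cycle} to each leaf in $\OO$, and do this $j$ times in succession. The cost does not increase. The leaves in $\OO$ now have levels $E_i\ge2^j$, and $\sum w_iE_i^{q/p}=O(2^{-j})$. On $\OO$ we have $\mathsf d\le2E$ and $\det F\ge\frac12\ep^n\kappa^{2n}E^{n/p}$. Thus the last two inequalities hold for large $j$.

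Every vertex of this tree other than a leaf in $\K$ belongs to $\U$, and so does every interior point of a segment. Replace each leaf $P_1=(X,\Gamma(X))\in\K$ by $(1-t)P_1+tP_2$, where $P_2$ is its sibling. At this point $\cost\le(1-t)|X|^q+t\,\cost(P_2)$. As $t\to0$ the new weights tend to the old ones, so a small $t$ gives the required tree.
\end{proof}

Trees are realized by localized plane waves, in the manner of \cite{DS}.

\begin{lemma}\label{waves}
Let $P\in\U$, $\delta>0$, and let $B$ be the unit ball. There are a vector field $\varphi$ and a symmetric matrix field $H$, smooth and compactly supported in $B$, such that $\Div\TT(H)=0$, the field $\tilde P=(\tilde F,\tilde G)=P+(D\varphi,H)$ takes values in $\U$, and
\[
\fint_B\cost(\tilde P)<\cost(P)+\delta,\qquad\fint_B\mathsf d(\tilde P)<\delta,\qquad\max_B|\tilde F|>1/\delta .
\]
\end{lemma}

\begin{proof}
Take the tree of Lemma~\ref{lemU}(c). Consider one of its splittings, with weights $\vartheta$, $1-\vartheta$ and $P_1-P_2=(a\otimes\nu,H_0)$. For $\xi\in\R^n$ put $\Pi_\xi=|\xi|^2I-\xi\otimes\xi$ and
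\[
\mathcal H(\xi)=\Pi_\xi H_0\Pi_\xi+\frac{\tr(\Pi_\xi H_0)}{p-1}\,\xi\otimes\xi .
\]
This is a homogeneous polynomial of degree $4$ with symmetric values, and $\TT(\mathcal H(\xi))\,\xi=0$ identically. The wave condition $\TT(H_0)\nu=0$ gives $\mathcal H(\nu)=H_0$.

Let $f$ be a smooth periodic function such that $-\vartheta\le f''''\le1-\vartheta$, with $f''''$ locally constant and equal to one of these bounds on most of the period. Given a bounded open set, let $0\le\zeta\le1$ be a cut-off function equal to $1$ on most of it. Put
\[
\psi=j^{-4}\zeta(x)f(j\,x\cdot\nu),\qquad\varphi=a\,\partial_\nu^3\psi,\qquad H=\mathcal H(\partial)\psi .
\]
Then $\Div\TT(H)=0$ and
\[
(D\varphi,H)=\zeta(x)f''''(j\,x\cdot\nu)\,(P_1-P_2)+O(1/j),
\]
with no error in the interior of $\{\zeta=1\}$. For large $j$ the perturbed state stays in a prescribed neighborhood of $[P_1,P_2]$. It equals $P_1$ and $P_2$ on open sets whose relative measures are as close as we like to $\vartheta$ and $1-\vartheta$.

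Start in $B$ and repeat the construction inside these open sets, following the tree. All values stay in a fixed compact subset of $\U$, on which $\cost$ and $\mathsf d$ are bounded. The leaves are attained on sets of relative measure arbitrarily close to $w_i$. The lemma follows.
\end{proof}

Choose a state $(tI,G_0)\in\OO$ with $t>0$. A \emph{subsolution} is a smooth pair $(h,G)$ on $\R^n$ which equals $(tx,G_0)$ outside a compact subset of $\X$ and satisfies
\[
\Div\TT(G)=0,\qquad(Dh,G)\in\U\quad\text{everywhere}.
\]
The pair $(tx,G_0)$ is one.

\begin{lemma}\label{improve}
For every subsolution $(h,G)$ and every $\delta>0$ there is a subsolution $(\tilde h,\tilde G)$ such that $|\tilde h-h|<\delta$,
\[
\fint_\X\cost(D\tilde h,\tilde G)<\fint_\X\cost(Dh,G)+2\delta,\qquad\fint_\X\mathsf d(D\tilde h,\tilde G)<2\delta,
\]
and every ball of radius $\delta$ in $\X$ contains a point where $|D\tilde h|>1/\delta$. These points can be taken from a finite set.
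\end{lemma}

\begin{proof}
The range of $P=(Dh,G)$ is a compact subset of $\U$, so $\cost\circ P$ and $\mathsf d\circ P$ are bounded. Let $x\in\X$ be a Lebesgue point of $\cost\circ P$, and let $\varphi,H$ correspond to $P(x)$ by Lemma~\ref{waves}. In $B'=B(x,\varrho)\Subset\X$ put
\[
\tilde h(y)=h(y)+\varrho\,\varphi\Big(\frac{y-x}\varrho\Big),\qquad\tilde G(y)=G(y)+H\Big(\frac{y-x}\varrho\Big).
\]
By Lemma~\ref{lemU}(a) and Fatou's lemma, for all sufficiently small $\varrho<\delta/4$ the field $\tilde P=(D\tilde h,\tilde G)$ takes values in $\U$, $|\tilde h-h|<\delta$, and
\[
\fint_{B'}\cost(\tilde P)<\fint_{B'}\cost(P)+\delta,\qquad\fint_{B'}\mathsf d(\tilde P)<\delta,\qquad\max_{B'}|D\tilde h|>1/\delta .
\]
By Vitali's theorem, finitely many disjoint balls of this kind cover $\X$ up to a set of arbitrarily small measure. Make the modification in each of them. If the uncovered set has measure less than that of a ball of radius $\delta/2$, then every ball of radius $\delta$ in $\X$ contains one of the chosen balls.
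\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Starting from $(tx,G_0)$, apply Lemma~\ref{improve} repeatedly, with $\delta=\delta_j\le2^{-j}$, to obtain subsolutions $(h_j,G_j)$. Once $h_j$ is constructed we make two choices.

First choose $0<\eta_j\le2^{-j}$ such that the mollification of $Dh_j$ at scale $\eta_j$ differs from $Dh_j$ by at most $2^{-j}$ in $L^1(\R^n)$. Second, choose finitely many pairs of points $y,y'$ with
\begin{equation}\label{steep}
|h_j(y)-h_j(y')|>2^j|y-y'|,
\end{equation}
such that every ball of radius $2^{-j}$ in $\X$ contains one of the pairs. Take all later $\delta_i$ so small that the uniform limit $h=\lim h_i$ satisfies $|h-h_j|\le2^{-j}\eta_j$, and satisfies \eqref{steep} for these pairs.

By Lemma~\ref{lemU}(b), the sequence $Dh_j$ is bounded in $L^q(\X)$, so $h\in\W^{1,q}_{\rm loc}(\R^n)$. The mollifications of $Dh_j$ and $Dh$ at scale $\eta_j$ differ by $O(2^{-j})$ uniformly, and agree outside a fixed bounded set. As in \cite{MS}, it follows that $Dh_j\to Dh$ in $L^1(\X)$. By interpolation the convergence holds in $L^p(\X)$. Since $\int_\X|G_j-\Gamma(Dh_j)|\to0$, we obtain $G_j\to\Gamma(Dh)$ in $L^1(\X)$. Hence $\Div T(Dh)=0$ in $\X$.

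Each $Dh_j$ satisfies \eqref{distortion}. So $h_j$ is a proper local diffeomorphism of $\R^n$, hence a diffeomorphism, and
\[
|(Dh_j)^{-1}|\le C\,\frac{|Dh_j|^{n-1}}{\det Dh_j}\le C\Lambda .
\]
In the limit, $|x-y|\le C\Lambda|h(x)-h(y)|$ for all $x,y$, and $|Dh|^n\le\Lambda J_h$ almost everywhere. As $h(x)=tx$ outside $\X$, the mapping $h$ is a quasiconformal homeomorphism of $\R^n$ with Lipschitz inverse.

By \eqref{steep}, $h$ is not Lipschitz on any ball in $\X$. Since $p$-harmonic mappings are $\CC^1$-smooth, it is not $p$-harmonic on any such ball either. The mapping $h/t$ has all the required properties.
\end{proof}

\section{Open questions}

The third dimension is used in Steps 2 and 4 of Proposition~\ref{cycle}. In the plane with $p\ne2$ our results cover Lipschitz solutions only.

\begin{question}
Let $n=2$ and $p\ne2$. Is every quasiconformal solution of \eqref{HL} $p$-harmonic?
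\end{question}

Example~\ref{exfold} shows that bounded distortion in Theorem~\ref{thmA} cannot be replaced by $J_h>0$ almost everywhere, but that example is not injective.

\begin{question}
Let $n\ge3$. Is every Lipschitz homeomorphism that solves \eqref{HL} $p$-harmonic?
\end{question}

The mappings of Theorem~\ref{thmC} do not minimize the energy, since the identity is the only minimizer with their boundary values. They show that a positive answer to the last question would have to use more than the Hopf-Laplace equation.

\begin{question}
Let $n\ge3$. Are minimizers of $\mathcal E_n$ among weak limits of homeomorphisms between two given domains locally Lipschitz?
\end{question}

\end{document}
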